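\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uA}{\underline{\mathbf A}}
\newcommand{\uQ}{\underline Q}
\newcommand{\us}{\underline\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Edge states on convex wedges]{Edge states of the 3D magnetic Laplacian on convex wedges with applications to polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

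\begin{document}

\begin{abstract}
We determine when the Neumann Laplacian with a constant magnetic field on a convex wedge of $\R^3$ has spectrum strictly below the energies of the two faces. This happens for every opening if the field is tangent to neither face. For a tangent field it fails exactly when the opening is at least $\pi/2$ and the angle between the field and the edge is at least a critical value. We deduce that the operator on the octant has a bound state for every field that is not parallel to an edge. As an application, the semiclassical ground states of a convex polyhedron concentrate on its edges whenever no face is tangent to the field. Those of a rectangular box concentrate at its vertices whenever no edge is parallel to the field.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Schr\"odinger operator with a constant magnetic field on a convex wedge. For $\alpha\in(0,\pi)$, the sector and the wedge of opening $\alpha$ are
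\[
S_\alpha=\{(x_1,x_2)\in\R^2:\ x_2>0,\ x_1>x_2\cot\alpha\},\qquad W_\alpha=S_\alpha\times\R .
\]
Let $\Bb=(b_1,b_2,b_3)$ be a unit vector. It is the curl of the potential
\begin{equation}\label{eq:A}
\Ab=(-b_3x_2,\,0,\,A_3),\qquad A_3=b_1x_2-b_2x_1 .
\end{equation}
On an open polyhedral cone $\Pi\subset\R^3$, such as $W_\alpha$, we consider the Neumann realization of $\mathcal L_\Pi=-(\nabla-i\Ab)^2$. The bottom of its spectrum is
\begin{equation}\label{eq:E}
E(\Pi)=\inf_{u\in C_0^\infty(\overline\Pi)\setminus\{0\}}\frac{\|(\nabla-i\Ab)u\|^2_{L^2(\Pi)}}{\|u\|^2_{L^2(\Pi)}} .
\end{equation}
For a half-space this number depends only on the angle $\nu\in[0,\pi/2]$ between $\Bb$ and the boundary. We denote it by $\zeta_\nu$. Its least value $\zeta_0=\Theta_0\approx0.59$ is the de Gennes constant.

The field makes angles $\nu_1,\nu_2$ with the two faces of $W_\alpha$, where $\sin\nu_1=|b_2|$ and $\sin\nu_2=|b_1\sin\alpha-b_2\cos\alpha|$. Moving test functions away from the edge gives
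\begin{equation}\label{eq:weak}
E(W_\alpha)\le E^*(W_\alpha):=\min(\zeta_{\nu_1},\zeta_{\nu_2}).
\end{equation}
Our aim is to decide, for all $\alpha\in(0,\pi)$ and all $\Bb$, whether this inequality is strict.

\subsection{Motivation}
When a strong magnetic field applied to a type II superconductor is decreased, superconductivity reappears where the ground state of the magnetic Neumann Laplacian is concentrated (see \cite{FH}). For smooth three-dimensional bodies the location is governed by the function $\zeta_\nu$ \cite{LP,HM}. For bodies with edges and vertices, Bonnaillie-No\"el, Dauge and Popoff \cite{BDP} proved that the leading term of the ground state energy is the least energy of a tangent cone. Their analysis rests on a dichotomy: the energy of a cone is either strictly below that of the adjacent less singular cones, or equal to it. An edge or a vertex traps states of its own in the first case. They point out that the alternative has been decided only in a few cases \cite[Chapter~7]{BDP}.

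The planar version of the question is whether a convex sector has a bound state below $\Theta_0$. After the partial results of \cite{Bo,ELP,BFKR}, Kachmar and Sundqvist \cite{KS} recently proved that it always does. This settles \eqref{eq:weak} for a field parallel to the edge, and they propose three-dimensional wedges as a further problem.

Less was known for other directions of the field. Pan \cite{Pan} studied the right-angled wedge and the octant. Popoff studied fields tangent to a face in \cite{Po13} and general fields in \cite{Po15}, where \eqref{eq:weak} is established. The inequality was known to be strict for small openings. It was known to be an equality for $\alpha\ge\pi/2$ when the field is tangent to a face and normal to the edge (see \cite[Example~7.7]{BDP}). Asymptotic expansions at a curved edge, for a field normal to the bisector plane, were obtained in \cite{PR} assuming that the edge has lower energy than the faces. For the octant, \cite[Example~7.8]{BDP} records the answer when the field is tangent to a face. Bound states on sufficiently sharp cones were found in \cite{BDPR}.

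We follow the scheme that Assaad and Giacomelli \cite{AG} used for a magnetic step on the half-space, which is itself modelled on \cite{Po13}. One decomposes the operator along the edge, compares the band function with its limits at infinity, and turns a strict inequality into an eigenfunction and into Agmon estimates. In \cite{AG} the limits are computed by sliding a test function along the boundary. Here we slide the exact half-plane eigenfunction. We show that if the band function never went below the energy of the face, this eigenfunction could not decay exponentially. No restriction on the opening and no numerical input are needed.

\subsection{Main results}

\subsubsection{Bottom of the spectrum on a wedge}
A Fourier transform in $x_3$ reduces $\mathcal L_{W_\alpha}$ to the Neumann operators
\begin{equation}\label{eq:fiber}
-(\nabla-i\uA)^2+(A_3-\tau)^2\quad\text{on }S_\alpha,\qquad \uA=(-b_3x_2,0),\quad\tau\in\R .
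\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,\pi)$. If $\Bb$ is tangent to neither face of $W_\alpha$, then
\[E(W_\alpha)<E^*(W_\alpha).\]
\end{theorem}

In the remaining case $E^*(W_\alpha)=\Theta_0$, and a transition occurs.

\begin{theorem}\label{thm:tangent}
Let $\Bb$ be tangent to a face of $W_\alpha$, and let $\gamma\in[0,\pi/2]$ be the angle between $\Bb$ and the edge. Then $E(W_\alpha)$ depends only on $(\alpha,\gamma)$ and is non-decreasing in $\gamma$.
\begin{enumerate}
\item[(i)] If $\alpha<\pi/2$, then $E(W_\alpha)<\Theta_0$.
\item[(ii)] There is a continuous function $\gamma_c:[\pi/2,\pi)\to(0,\pi/2]$ such that, for $\alpha\ge\pi/2$,
\[
E(W_\alpha)<\Theta_0\ \text{ if }\gamma<\gamma_c(\alpha),\qquad E(W_\alpha)=\Theta_0\ \text{ if }\gamma\ge\gamma_c(\alpha).
\]
It satisfies $\gamma_c(\pi/2)=\pi/2$ and $\gamma_c(\alpha)<\pi/2$ for $\alpha>\pi/2$. Moreover, $\gamma_c(\alpha)=\mathcal O\big((\pi-\alpha)^{1/4}\big)$ as $\alpha\to\pi$.
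\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:edge}
In all cases of strict inequality in Theorems~\ref{thm:main} and~\ref{thm:tangent}, there is $\tau_*\in\R$ such that $E(W_\alpha)$ is a discrete eigenvalue of \eqref{eq:fiber} for $\tau=\tau_*$, with an exponentially decaying eigenfunction.
\end{corollary}

\begin{rem}[Comparison with the planar case]
The direct analogue of the theorem of \cite{KS} thus holds for every field direction outside two great circles. It is false in general: for each fixed $\gamma>0$, equality holds for all openings close to $\pi$. We use \cite{KS} only to show that $\gamma_c>0$. We do not have a closed formula for $\gamma_c$.
\end{rem}

\begin{rem}[Non-convex wedges]
Let $W$ be a wedge of opening $\alpha\in(\pi,2\pi)$, with $\Bb$ normal to its bisector plane $\{x_2=0\}$. Then $\Ab=\pm(0,0,x_1)$, so even reflection and Theorem~\ref{thm:main} give $E(W)\le E(W_{\alpha/2})<E^*(W_{\alpha/2})=E^*(W)$. Hence non-convex edges of any opening can also trap states. We do not classify this case.
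\end{rem}

\subsubsection{Applications: vertices and a semiclassical problem in polyhedra}
A trihedral cone $\Pi$ is the intersection of three open half-spaces through the origin with independent normals. Each edge $\mathsf e$ of $\Pi$ determines a wedge $W_{\mathsf e}$. As in \eqref{eq:weak},
\[E(\Pi)\le E^*(\Pi):=\min_{\mathsf e}E(W_{\mathsf e}).\]

\begin{theorem}\label{thm:vertex}
Let $\Pi$ be a trihedral cone whose dihedral angles are at most $\pi/2$. If $\Bb$ is parallel to an edge that is perpendicular to the opposite face, then $E(\Pi)=E^*(\Pi)$. In every other case $E(\Pi)<E^*(\Pi)$, and $E(\Pi)$ is a discrete eigenvalue of $\mathcal L_\Pi$.
\end{theorem}

In particular, the octant has a bound state for every field that is not parallel to a coordinate axis.

Now let $\Omega\subset\R^3$ be a bounded open convex polyhedron. For $\bb>0$, let $\lambda(\bb)$ be the lowest eigenvalue of the Neumann realization of $\mathcal P_\bb=-(\nabla-i\bb\Ab)^2$ on $\Omega$. We write $\Pi_y$ for the tangent cone at $y\in\overline\Omega$. The function $y\mapsto E(\Pi_y)$ takes finitely many values, and we set
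\[
\mathcal E=\min_{y\in\overline\Omega}E(\Pi_y),\qquad D=\{y\in\overline\Omega:\ E(\Pi_y)=\mathcal E\}.
\]
By \cite{BDP}, $\lambda(\bb)=\mathcal E\bb+o(\bb)$ as $\bb\to+\infty$. The theorems above locate the set $D$.

\begin{theorem}\label{thm:loc}
\begin{enumerate}
\item[(i)] If $\Bb$ is tangent to no face of $\Omega$, then $\mathcal E$ is strictly less than the energy $\zeta_\nu$ of every face, and $D$ is contained in the union of the closed edges.
\item[(ii)] If all dihedral angles of $\Omega$ are at most $\pi/2$ and $\Bb$ is parallel to no edge, then $D$ consists of vertices, and $\lambda(\bb)=\mathcal E\bb+\mathcal O(e^{-c\sqrt\bb})$ for some $c>0$.
\end{enumerate}
In both cases there are $C,\eta,\bb_0>0$ such that, for $\bb\ge\bb_0$, every ground state $\psi$ of $\mathcal P_\bb$ satisfies
\begin{equation}\label{eq:agmon}
\int_\Omega e^{2\eta\sqrt\bb\,\dist(x,D)}\Big(|\psi|^2+\bb^{-1}|(\nabla-i\bb\Ab)\psi|^2\Big)\,dx\le C\|\psi\|^2_{L^2(\Omega)} .
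\end{equation}
\end{theorem}

Part (ii) applies, for instance, to every rectangular box and to the regular tetrahedron.

\subsection{Paper organization}
Section~\ref{sec:known} collects known facts on model operators and two localization tools. Section~\ref{sec:wedge} studies the reduced operators, first for a non-tangent field and then for a tangent one. Theorems~\ref{thm:main}, \ref{thm:tangent} and~\ref{thm:vertex} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:loc} in Section~\ref{sec:loc}.

\section{Known effective operators}\label{sec:known}

All quadratic forms below are the closures of their restrictions to smooth functions with compact support in the closed domain. By gauge invariance and scaling, replacing $\Pi$ by $y+\Pi$ and $\Ab$ by $\bb\Ab$ in \eqref{eq:E} gives the value $\bb E(\Pi)$.

\subsection{Operators on the half-line, the half-space and the sector}
Let $\mu(\xi)$ be the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$. The function $\mu$ is smooth, with limits $+\infty$ at $-\infty$ and $1$ at $+\infty$. It has a unique minimum $\Theta_0\in(0,1)$ at a point $\xi_0$, and this minimum is non-degenerate \cite[Chapter~3]{FH}. Hence, for some $c_0>0$,
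\begin{equation}\label{eq:mu}
\mu(\xi)-\Theta_0\ge c_0\min\big(1,(\xi-\xi_0)^2\big)\qquad(\xi\in\R).
\end{equation}
The number $\Theta_0$ is also the bottom of the spectrum of the magnetic Neumann Laplacian with unit field on a half-plane.

In three dimensions, $E(\R^3)=1$, and $\nu\mapsto\zeta_\nu$ increases strictly from $\zeta_0=\Theta_0$ to $\zeta_{\pi/2}=1$ \cite{LP,HM,FH}.

Finally, by \cite[Theorem~1.1]{KS}, the magnetic Neumann Laplacian with unit field on $S_\alpha$ has spectrum below $\Theta_0$ for every $\alpha\in(0,\pi)$. Equivalently,
\begin{equation}\label{eq:KS}
E(W_\alpha)<\Theta_0\qquad\text{if }\Bb=(0,0,1).
\end{equation}

\subsection{Eigenfunctions below the essential spectrum}\label{sec:persson}
Let $G\subset\R^d$ be an open convex polyhedral cone, and let
\[q(u)=\int_G|(\nabla-i\mathbf a)u|^2+V|u|^2,\]
where $\mathbf a$ and $V\ge0$ are real polynomials. Let $\sigma$ be the bottom of the spectrum, and put
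\[
\Sigma=\lim_{R\to\infty}\inf\{q(u):\ \|u\|=1,\ u=0\text{ for }|x|<R\}.
\]
Suppose that $\sigma<\Sigma$. By the theorems of Persson and Agmon \cite{Pe,Ag}, $\sigma$ is a discrete eigenvalue, and its eigenfunctions $\Phi$ satisfy
\begin{equation}\label{eq:decay}
\int_Ge^{2\eta|x|}\big(|\Phi|^2+|(\nabla-i\mathbf a)\Phi|^2+V|\Phi|^2\big)<\infty
\end{equation}
for some $\eta>0$. We associate with $\Phi$ the density
\[e_\Phi=|(\nabla-i\mathbf a)\Phi|^2+(V-\sigma)|\Phi|^2 .\]
If $g$ is real and Lipschitz, then $g\Phi$ lies in the form domain. Testing the eigenvalue equation with $g\Phi$ and taking the real part gives
\begin{equation}\label{eq:identity}
\int_Gg\,e_\Phi=-\frac12\int_G\nabla g\cdot\nabla|\Phi|^2,\qquad\text{in particular}\quad\int_Ge_\Phi=0 .
\end{equation}

By elliptic regularity $\Phi$ is real analytic in $G$, so it vanishes on no open subset. Nor does its trace vanish on a whole side of $G$. Otherwise, by the Neumann condition, the extension of $\Phi$ by zero would be a weak solution across that side, hence analytic there, hence zero.

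\subsection{A lower bound in polyhedra}
The following estimate is a version of the IMS localization used in \cite{BDP}. We include a proof adapted to the convex case.

\begin{lemma}\label{lem:ims}
Let $P\subset\R^3$ be a bounded open convex polyhedron or an open convex polyhedral cone. Let $\emptyset\ne Z\subset\overline P$ and $\Lambda_0\le\Lambda_1$. Assume that $E(\Pi_y)\ge\Lambda_0$ for $y\in Z$ and $E(\Pi_y)\ge\Lambda_1$ for $y\in\overline P\setminus Z$. Then there are $C,r_0>0$, with $r_0=\infty$ for a cone, such that for $\bb>0$, $0<r<r_0$ and $u$ in the form domain,
\[
\int_P|(\nabla-i\bb\Ab)u|^2\ge(\bb\Lambda_1-Cr^{-2})\|u\|^2-\bb(\Lambda_1-\Lambda_0)\int_{\{\dist(x,Z)\le Cr\}}|u|^2 .
\]
\end{lemma}

\begin{proof}
Write $P=\bigcap_{j\in\mathcal I}\{d_j>0\}$, where $\mathcal I$ is finite and each $d_j$ is affine (linear for a cone). Fix smooth real functions with $\chi_0^2+\chi_1^2=1$, $\chi_0=1$ on $(-\infty,1/2]$ and $\chi_0=0$ on $[1,\infty)$. For $I\subset\mathcal I$ put
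\[
\chi_I=\prod_{j\in I}\chi_0(d_j/r)\prod_{j\notin I}\chi_1(d_j/r),\qquad F_I=\{y\in\overline P:\ d_j(y)=0\text{ for }j\in I\}.
\]
Then $\sum_I\chi_I^2=1$ and $\sum_I|\nabla\chi_I|^2\le Cr^{-2}$.

The set $F_I$ can be empty only if $P$ is bounded. In that case $\max_{j\in I}d_j$ has a positive minimum on $\overline P$, so $\chi_I=0$ on $P$ for small $r$. If $F_I\neq\emptyset$, Hoffman's bound for linear inequalities \cite{Ho} gives $\dist(x,F_I)\le C\max_{j\in I}d_j(x)$ on $\overline P$. Thus $\dist(x,F_I)\le Cr$ wherever $\chi_Iu\ne0$.

Let $y\in F_I$. A face not containing $y$ has its index outside $I$, and $\chi_I$ vanishes near it. So $\chi_Iu$ extends by zero to $y+\Pi_y$, and its energy is at least $\bb E(\Pi_y)\|\chi_Iu\|^2$. If $F_I\not\subset Z$ we choose $y\notin Z$ and get the constant $\bb\Lambda_1$. If $F_I\subset Z$ we get $\bb\Lambda_0$, and $\chi_Iu$ is supported within distance $Cr$ of $Z$. The IMS formula now gives the claim.
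\end{proof}

\section{The operator on the wedge}\label{sec:wedge}

\subsection{A family of reduced 2D operators}
Let $G$ be $S_\alpha$, the half-plane $\R^2_+=\{x_2>0\}$, or $\R^2$. We denote by $\us_G(\tau)$ the bottom of the spectrum of the form
\[
\uQ^\tau_G(u)=\int_G|(\nabla-i\uA)u|^2+(A_3-\tau)^2|u|^2 .
\]
If $\chi\in C_0^\infty(\R)$ is real and normalized in $L^2$, the function
\begin{equation}\label{eq:lift}
\varepsilon^{1/2}\chi(\varepsilon x_3)e^{i\tau x_3}u(x_1,x_2)
\end{equation}
has energy $\uQ_G^\tau(u)+\varepsilon^2\|\chi'\|^2\|u\|^2$ on $G\times\R$. Together with Plancherel's formula this gives
\begin{equation}\label{eq:inf}
E(G\times\R)=\inf_{\tau\in\R}\us_G(\tau).
\end{equation}
The next implication is known \cite{Po15}. We give the short proof for completeness.

\begin{lemma}\label{lem:attained}
If $E(W_\alpha)<E^*(W_\alpha)$, then $E(W_\alpha)=\us_{S_\alpha}(\tau_*)$ for some $\tau_*\in\R$. This number is a discrete eigenvalue of \eqref{eq:fiber}, and its eigenfunctions satisfy \eqref{eq:decay}.
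\end{lemma}

\begin{proof}
Write $E^*=E^*(W_\alpha)$. Apply Lemma~\ref{lem:ims} to \eqref{eq:lift}, with $Z$ the edge, $\Lambda_0=0$, $\Lambda_1=E^*$ and $\bb=1$, and let $\varepsilon\to0$. For each $\delta>0$ we obtain $R$ such that, for all $\tau$ and $u$,
\[
\uQ^\tau_{S_\alpha}(u)\ge(E^*-\delta)\|u\|^2-E^*\int_{\{|x|\le R\}}|u|^2 .
\]
Hence $\Sigma\ge E^*$ for every $\tau$. Since $|A_3|\le|x|$, the last integral is at most $(|\tau|-R)^{-2}\uQ^\tau_{S_\alpha}(u)$ when $|\tau|>R$. Thus $\liminf_{|\tau|\to\infty}\us_{S_\alpha}(\tau)\ge E^*$. By the triangle inequality, $\us_{S_\alpha}^{1/2}$ is $1$-Lipschitz. So the infimum in \eqref{eq:inf} is attained, and Section~\ref{sec:persson} applies.
\end{proof}

\subsection{Case of a magnetic field not tangent to a face}
In this subsection $0<\nu_1<\pi/2$, that is, $0<|b_2|<1$. We write $\zeta=\zeta_{\nu_1}<1$. The potential $\uA$ does not depend on $x_1$. Therefore, for $G=S_\alpha$ or $G=\R^2_+$ and $y\in\R$,
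\begin{equation}\label{eq:slide}
\uQ^{\,b_2y}_{G}\big(u(\,\cdot+(y,0))\big)=\int_{G+(y,0)}|(\nabla-i\uA)u|^2+A_3^2|u|^2 .
\end{equation}

\subsubsection{The boundary operator}
The following fact is also known (see \cite{Po15}).

\begin{lemma}\label{lem:bnd}
The bottom of the spectrum of $\uQ^0_{\R^2_+}$ is $\zeta$. It is an eigenvalue, with an eigenfunction $\Phi$ satisfying \eqref{eq:decay}.
\end{lemma}

\begin{proof}
By \eqref{eq:slide}, $\us_{\R^2_+}$ is constant, and by \eqref{eq:inf} it equals $\zeta$. It remains to show that $\Sigma\ge1$. Let $u$ vanish for $|x|<R$, and split it with the functions $\chi_0(x_2/r)$ and $\chi_1(x_2/r)$ from the proof of Lemma~\ref{lem:ims}. The second piece extends by zero to $\R^2$, where $\us_{\R^2}(0)\ge E(\R^3)=1$. On the support of the first piece, $|A_3|\ge|b_2|(R-r)-r\ge1$ if $R$ is large. The IMS formula gives $\Sigma\ge1-Cr^{-2}$ for every $r$.
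\end{proof}

\subsubsection{Sliding the boundary eigenfunction}
This is the main step of the paper.

\begin{proposition}\label{prop:slide}
If $0<\nu_1<\pi/2$, then $E(W_\alpha)<\zeta_{\nu_1}$ for every $\alpha\in(0,\pi)$.
\end{proposition}

\begin{proof}
On $\R^2_+$ we use the coordinates $s=x_1-x_2\cot\alpha\in\R$ and $t=x_2>0$. They have Jacobian $1$, and $S_\alpha+(y,0)=\{s>y\}$. Let $\Phi$ be given by Lemma~\ref{lem:bnd}. We regard $\rho=|\Phi|^2\in W^{1,1}(\R^2_+)$ as a function of $(s,t)$ and define
\[
M(y)=\int_{\{s<y\}}\rho,\qquad T(y)=\int_{-\infty}^y\rho(s,0)\,ds .
\]
The function $M$ is $C^1$, with $M'(y)=\int_0^\infty\rho(y,t)\,dt$. It is positive, because $\Phi$ vanishes on no open set. By \eqref{eq:decay} and $|x|\ge|s|\sin\alpha$, it tends to zero exponentially as $y\to-\infty$.

Suppose that $E(W_\alpha)\ge\zeta$. Then $\us_{S_\alpha}(\tau)\ge\zeta$ for all $\tau$, and \eqref{eq:slide} gives $\int_{\{s>y\}}e_\Phi\ge0$ for all $y$. Since $e_\Phi$ has integral zero, $\int_{\{s<y\}}e_\Phi\le0$. In other words,
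\begin{equation}\label{eq:tail}
\int_{\{s<y\}}|(\nabla-i\uA)\Phi|^2+A_3^2\rho\le\zeta M(y)\le M(y)\qquad(y\in\R).
\end{equation}

\emph{Step 1: the boundary mass controls $M'$.} Take $g=(y-s)_+$ in \eqref{eq:identity}. By Fubini's theorem,
\[
\int g\,e_\Phi=\int_{-\infty}^y\Big(\int_{\{s<y'\}}e_\Phi\Big)\,dy'\le0 .
\]
On the other hand, $\nabla s\cdot\nabla=(\sin\alpha)^{-2}\partial_s-\cot\alpha\,\partial_t$, so
\[
2\int g\,e_\Phi=\int_{\{s<y\}}\nabla s\cdot\nabla\rho=\frac{M'(y)}{\sin^2\alpha}+T(y)\cot\alpha .
\]
Consequently
\begin{equation}\label{eq:step1}
M'(y)\le-\sin\alpha\cos\alpha\;T(y)\le\tfrac12T(y).
\end{equation}

\emph{Step 2: the boundary mass is small compared with $M$.} Let $N(y)$ be the integral of $\rho$ over the half-strip $\{s<y,\ 0<t<1\}$. We have $A_3=-b_2s+(b_1-b_2\cot\alpha)t$. Hence there is $y_0\le-1$ such that $|A_3|\ge|b_2y|/2$ on this half-strip whenever $y\le y_0$. By \eqref{eq:tail},
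\[N(y)\le\frac{4M(y)}{b_2^2y^2}\qquad(y\le y_0).\]
The vector field $\partial_t=\cot\alpha\,\partial_{x_1}+\partial_{x_2}$ has length $1/\sin\alpha$, so $|\partial_t\rho|\le2|\Phi|\,|(\nabla-i\uA)\Phi|/\sin\alpha$. We integrate $-\partial_t\big((1-t)\rho\big)$ over the half-strip and use \eqref{eq:tail} again. This gives
\begin{equation}\label{eq:step2}
T(y)\le N(y)+\frac2{\sin\alpha}\sqrt{N(y)M(y)}\le\frac{C}{|y|}M(y)\qquad(y\le y_0).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:step1} and \eqref{eq:step2}, $M'\le CM/|y|$ on $(-\infty,y_0]$. So $|y|^CM(y)$ is non-increasing there, and
\[M(y)\ge|y_0|^CM(y_0)\,|y|^{-C}\qquad(y\le y_0).\]
Since $M(y_0)>0$, this contradicts the exponential decay of $M$.
\end{proof}

\subsection{Case of a magnetic field tangent to a face}\label{sec:tan}
Exchanging the faces if necessary, we assume that $b_2=0$. Complex conjugation and the reflection $x_3\mapsto-x_3$ reduce us to $\Bb=(\sin\gamma,0,\cos\gamma)$. We write $(x,t)$ for $(x_1,x_2)$ and set $\kappa=\cos\gamma$.

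Put $\tau=\xi\sin\gamma$ and replace $u$ by $e^{-i\kappa\xi x}u$. The form $\uQ^\tau_{S_\alpha}$ becomes
\begin{align}
q_{\kappa,\xi}(u)&=\int_{S_\alpha}|\partial_tu|^2+|(\partial_x+i\kappa(t-\xi))u|^2+(1-\kappa^2)(t-\xi)^2|u|^2\label{eq:q1}\\
&=\int_{S_\alpha}|\nabla u|^2+(t-\xi)^2|u|^2+2\kappa(t-\xi)\im(\bar u\,\partial_xu).\label{eq:q2}
\end{align}
When $\gamma=0$ the infimum in \eqref{eq:inf} is attained at $\tau=0$. So, for all $\gamma\in[0,\pi/2]$,
\begin{equation}\label{eq:Ek}
E(W_\alpha)=\varepsilon_\alpha(\kappa):=\inf\{q_{\kappa,\xi}(u):\ \xi\in\R,\ u\in C_0^\infty(\overline{S_\alpha}),\ \|u\|=1\}.
\end{equation}

\begin{lemma}\label{lem:concave}
The function $\varepsilon_\alpha$ is even and concave on $[-1,1]$, hence non-increasing on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:q2} it is an infimum of affine functions of $\kappa$, and $q_{-\kappa,\xi}(\bar u)=q_{\kappa,\xi}(u)$.
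\end{proof}

\subsubsection{Non-obtuse openings}
The next lemma is stated so that it also applies to vertices. Its proof cuts off a generalized eigenfunction far away and then varies it locally, in the manner of Goldstone and Jaffe \cite{GJ}. Related test functions appear in \cite{KS}.

\begin{lemma}\label{lem:cut}
Let $G$ be $\R_+$ or a sector $S_\alpha$, with outward normal $\mathbf n$. Let $\Phi$ be an eigenfunction as in Section~\ref{sec:persson}, with eigenvalue $\sigma$, for a potential $V=w^2+U$, where $w$ and $U\ge0$ are real polynomials. Let $\mathbf p$ be a vector with $\mathbf p\cdot\mathbf n\le0$ on each side of $G$. On $\{(x',z):x'\in G,\ z>\mathbf p\cdot x'\}$ consider the form
\[
Q(u)=\int|(\nabla_{x'}-i\mathbf a)u|^2+|(\partial_z+iw)u|^2+U|u|^2 .
\]
If $\mathbf p\ne0$ or $w\not\equiv0$, then the bottom of the spectrum of $Q$ is less than $\sigma$.
\end{lemma}

\begin{proof}
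Let $\widetilde Q=Q-\sigma\|\cdot\|^2$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq:decay}, $u_\varepsilon=\chi(\varepsilon z)\Phi(x')$ lies in the form domain. Using $\int e_\Phi=0$, we find
\begin{align*}
\widetilde Q(u_\varepsilon)&=\int_Ge_\Phi(x')\int_{\mathbf p\cdot x'}^\infty\chi(\varepsilon z)^2\,dz\,dx'+\mathcal O(\varepsilon)\\
&=-\int_Ge_\Phi(x')\int_0^{\mathbf p\cdot x'}\chi(\varepsilon z)^2\,dz\,dx'+\mathcal O(\varepsilon).
\end{align*}
Dominated convergence and \eqref{eq:identity} give
\[
\lim_{\varepsilon\to0}\widetilde Q(u_\varepsilon)=-\int_G(\mathbf p\cdot x')\,e_\Phi=\frac12\int_{\partial G}(\mathbf p\cdot\mathbf n)|\Phi|^2 .
\]
If $\mathbf p\ne0$, then $\mathbf p\cdot\mathbf n<0$ on some side, because the normals span the ambient space. The trace of $\Phi$ does not vanish on that side, so the limit is negative.

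If $\mathbf p=0$, the limit is zero. Suppose that $\widetilde Q\ge0$. By the Cauchy--Schwarz inequality, $\widetilde Q(u_\varepsilon,v)\to0$ for every $v\in C_0^\infty(\overline G\times[0,\infty))$. For small $\varepsilon$ we have $u_\varepsilon=\Phi$ on the support of $v$, and the eigenvalue equation gives
\[
\widetilde Q(u_\varepsilon,v)=\int_G\int_0^\infty iw\Phi\,\partial_z\bar v\,dz\,dx'=-i\int_Gw\Phi\,\bar v(x',0)\,dx'.
\]
Hence $w\Phi=0$, and the polynomial $w$ vanishes identically.
\end{proof}

\begin{proposition}\label{prop:acute}
Let $\alpha\le\pi/2$ and $\kappa\in[0,1]$. Then $\varepsilon_\alpha(\kappa)<\Theta_0$ unless $(\alpha,\kappa)=(\pi/2,0)$, and $\varepsilon_{\pi/2}(0)=\Theta_0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cut} to \eqref{eq:q1} with $\xi=\xi_0$, $G=\R_+$, $z=x$, $\mathbf p=\cot\alpha$, $\mathbf a=0$ and $w=\kappa(t-\xi_0)$. Here $V=(t-\xi_0)^2$ and $\sigma=\Theta_0$. In the excluded case the variables separate, and the energy is $\inf\mu=\Theta_0$.
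\end{proof}

\subsubsection{Obtuse openings}
Let $\alpha\in(\pi/2,\pi)$ and $k=|\tan\alpha|$. Then $S_\alpha=\{t>h(x)\}$ with $h(x)=k\max(-x,0)$. Fix $\xi\in\R$ and $u\in C_0^\infty(\overline{S_\alpha})$. For $x\in\R$ we define, integrating over $t>h(x)$,
\[
n(x)=\int|u|^2dt,\qquad X(x)=\int|\partial_xu|^2dt,\qquad Y(x)=\int|\partial_tu|^2+\big((t-\xi)^2-\Theta_0\big)|u|^2\,dt .
\]
By the definition of $\mu$, and since $\Theta_0<1$,
\begin{equation}\label{eq:Y}
Y\ge\big(\mu(\xi-h)-\Theta_0\big)n\ge0,\qquad\int|\partial_tu|^2+(t-\xi)^2|u|^2\,dt\le Y+n .
\end{equation}
In particular,
\[\mathcal F:=q_{0,\xi}(u)-\Theta_0\|u\|^2=\int_\R(X+Y)\,dx\ge0 .\]
In the next two statements, the constants $C$ do not depend on $k$, $\xi$ or $u$.

\begin{lemma}[Mass above the second face]\label{lem:hardy}
We have $\int_{-\infty}^0n\,dx\le C(1+k^{-1})\mathcal F$.
\end{lemma}

\begin{proof}
Let $L=\frac14\min(k^{-1},k^{-1/2})$, $x<0$ and $x'\in\{x-L/2,\,x-L\}$. For $t>h(x')$ the segment from $(x',t)$ to $(x,t)$ lies in $S_\alpha$. Hence
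\[
\int_{h(x')}^\infty|u(x,t)|^2dt\le2n(x')+2L\int_{x-L}^xX .
\]
Moreover $0<h(x')-h(x)\le kL\le1/4$. By the inequality $\sup|v|^2\le\|v\|^2+\|v'\|^2$ on a half-line and \eqref{eq:Y},
\[
\int_{h(x)}^{h(x')}|u(x,t)|^2dt\le\tfrac14\big(2n(x)+Y(x)\big).
\]
Adding these two bounds gives
\[n(x)\le4n(x')+\tfrac12Y(x)+4L\int_{x-L}^xX .\]
The two possible values of $h(x')$ differ by $kL/2$. So one of them satisfies $|\xi-h(x')-\xi_0|\ge kL/4$. For this choice, \eqref{eq:mu} and \eqref{eq:Y} give $n(x')\le16c_0^{-1}(kL)^{-2}Y(x')$. Therefore
\[
n(x)\le\frac{64}{c_0k^2L^2}\big(Y(x-L/2)+Y(x-L)\big)+\tfrac12Y(x)+4L\int_{x-L}^xX .
\]
We integrate over $x<0$ and use $(kL)^{-2}=16\max(1,k^{-1})$ and $L^2\le k^{-1}$.
\end{proof}

\begin{proposition}\label{prop:obtuse}
There is a universal constant $C$ such that
\[
\varepsilon_\alpha(\kappa)=\Theta_0\qquad\text{whenever}\quad0\le\kappa\le\big(1+C(\sqrt k+k^2)\big)^{-1}.
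\]
\end{proposition}

\begin{proof}
We first bound $q_{1,\xi}$ from below in terms of $\mathcal F$. The function $(x,t)\mapsto u(x,t+h(x))$ lives on the half-plane, where the potential $(\xi-t-h(x),0)$ has unit curl. The half-plane bound, written in the original variables, reads
\[
\Theta_0\|u\|^2\le\int_{S_\alpha}|\partial_tu|^2+\big|(\partial_x+i(t-\xi))u+h'(x)\partial_tu\big|^2 .
\]
Put $J(x)=\int(t-\xi)\im(\bar u\,\partial_tu)\,dt$. Expanding the square, with $h'=-k$ for $x<0$ and $h'=0$ for $x>0$, we get
\begin{equation}\label{eq:shear}
\Theta_0\|u\|^2\le q_{1,\xi}(u)-2k\int_{-\infty}^0\Big(\re\int\overline{\partial_xu}\,\partial_tu\,dt+J\Big)dx+k^2\int_{\{x<0\}}|\partial_tu|^2 .
\end{equation}
The inequality $Y\ge0$, applied to $e^{i\theta(t-\xi)^2/2}u$, gives
\[Y+2\theta J+\theta^2\int(t-\xi)^2|u|^2dt\ge0\qquad\text{for all }\theta\in\R.\]
Hence $J^2\le Y(Y+n)$ by \eqref{eq:Y}. Also $|\int\overline{\partial_xu}\,\partial_tu\,dt|^2\le X(Y+n)$. Let $K=\int_{-\infty}^0(Y+n)\,dx$, so that $K\le C(1+k^{-1})\mathcal F$ by Lemma~\ref{lem:hardy}. Then \eqref{eq:shear} and the Cauchy--Schwarz inequality yield
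\[
q_{1,\xi}(u)-\Theta_0\|u\|^2\ge-2k\sqrt{2\mathcal FK}-k^2K\ge-C(\sqrt k+k^2)\mathcal F .
\]
By \eqref{eq:q2}, $q_{\kappa,\xi}=(1-\kappa)q_{0,\xi}+\kappa q_{1,\xi}$. Thus
\[
q_{\kappa,\xi}(u)-\Theta_0\|u\|^2\ge\big(1-\kappa-C\kappa(\sqrt k+k^2)\big)\mathcal F\ge0
\]
in the stated range of $\kappa$. The opposite inequality for $\varepsilon_\alpha(\kappa)$ is \eqref{eq:weak}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:tangent} and \ref{thm:vertex}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a reflection exchanging the faces, we may assume that $\nu_1\le\nu_2$. Then $E^*(W_\alpha)=\zeta_{\nu_1}$, and $\nu_1>0$ by hypothesis. The faces are not parallel, so $\Bb$ cannot be normal to both, and $\nu_1<\pi/2$. Proposition~\ref{prop:slide} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
The monotonicity in $\gamma$ follows from \eqref{eq:Ek} and Lemma~\ref{lem:concave}. Proposition~\ref{prop:acute} gives (i), and also (ii) for $\alpha=\pi/2$, with $\gamma_c(\pi/2)=\pi/2$.

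Let $\alpha>\pi/2$. We have $\varepsilon_\alpha\le\Theta_0$, with equality at $\kappa$ if and only if $q_{\kappa,\xi}(u)\ge\Theta_0\|u\|^2$ for all $\xi$ and $u$. This condition is closed in $\kappa$. By Lemma~\ref{lem:concave} and Proposition~\ref{prop:obtuse}, the values of $\kappa\in[0,1]$ satisfying it form an interval $[0,\kappa_c]$, and
\[\kappa_c\ge\big(1+C(\sqrt k+k^2)\big)^{-1}.\]
By \eqref{eq:KS}, $\kappa_c<1$. So $\gamma_c=\arccos\kappa_c$ lies in $(0,\pi/2)$. Since $1-\cos\gamma_c=\mathcal O(\sqrt k)$ as $k\to0$, we get $\gamma_c=\mathcal O((\pi-\alpha)^{1/4})$.

It remains to prove continuity. Write $u(x,t)=v(z,t)$ with $z=kx$, so that $v$ lives on the fixed sector $S_{3\pi/4}$. Then $k\big(q_{\kappa,\xi}(u)-\Theta_0\|u\|^2\big)$ equals
\[
\int_{S_{3\pi/4}}|\partial_tv|^2+\big((t-\xi)^2-\Theta_0\big)|v|^2+k^2|\partial_zv|^2+2\kappa k(t-\xi)\im(\bar v\,\partial_zv).
\]
This expression is affine in $(k^2,\kappa k)$, and the region $\{(k^2,\kappa k):k>0,\ 0\le\kappa\le1\}$ is convex. The pairs for which the expression is non-negative for all $\xi$ and $v$ therefore form a convex set. Hence $k\kappa_c$ is a concave function of $k^2\in(0,\infty)$, and $\gamma_c$ is continuous on $(\pi/2,\pi)$.

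Finally, fix $\gamma<\pi/2$. By Proposition~\ref{prop:acute} there are $\xi\in\R$ and $u\in C_0^\infty(\R^2)$ such that $q_{\kappa,\xi}(u)<\Theta_0\|u\|^2$ on $S_{\pi/2}$. The same inequality holds on $S_\alpha$ for $\alpha$ near $\pi/2$, and then $\gamma_c(\alpha)>\gamma$. Thus $\gamma_c(\alpha)\to\pi/2$ as $\alpha\to\pi/2$.
\end{proof}

Corollary~\ref{cor:edge} now follows from Lemma~\ref{lem:attained}.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
In the exceptional case we may take $\Pi=S_\alpha\times\R_+$ and $\Bb=(0,0,\pm1)$. Dropping the derivative in $x_3$ gives $E(\Pi)\ge E(W_\alpha)\ge E^*(\Pi)$, so equality holds.

In all other cases, choose an edge $\mathsf e$ with $E(W_{\mathsf e})=E^*(\Pi)$. We claim that $E(W_{\mathsf e})<E^*(W_{\mathsf e})$. Suppose not. Since the opening is at most $\pi/2$, Theorems~\ref{thm:main} and~\ref{thm:tangent} show that $E(W_{\mathsf e})=\Theta_0$, that $\Bb$ is tangent to a face $F$ containing $\mathsf e$, and that $\Bb$ is normal to $\mathsf e$. The other edge $\mathsf e'$ of $F$ is not parallel to $\mathsf e$, so $\Bb$ is not normal to $\mathsf e'$. Theorem~\ref{thm:tangent} then gives $E(W_{\mathsf e'})<\Theta_0$, contradicting the choice of $\mathsf e$.

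Choose coordinates in which $W_{\mathsf e}=W_\alpha$ and $\mathsf e$ is the positive $x_3$-axis, and use the gauge \eqref{eq:A}. Then
\[\Pi=\{(x',x_3):\ x'\in S_\alpha,\ x_3>\mathbf p\cdot x'\}\]
for some $\mathbf p\in\R^2$. The cosine of the dihedral angle between the third face and the face with outward normal $(\mathbf n,0)$ is $-\mathbf p\cdot\mathbf n/\sqrt{1+|\mathbf p|^2}$. So the hypothesis on the angles gives $\mathbf p\cdot\mathbf n\le0$ on both sides of $S_\alpha$.

By the claim, Lemma~\ref{lem:attained} provides $\tau_*$ and an eigenfunction $\Phi$ with eigenvalue $E(W_{\mathsf e})$. After the substitution $u\mapsto e^{i\tau_*x_3}u$, the form of $\mathcal L_\Pi$ is that of Lemma~\ref{lem:cut}, with $\mathbf a=\uA$, $w=\tau_*-A_3$ and $U=0$. If $\mathbf p=0$ and $w\equiv0$, then $\mathsf e$ is perpendicular to the opposite face and $b_1=b_2=0$. This is the exceptional case. Hence Lemma~\ref{lem:cut} applies and gives $E(\Pi)<E^*(\Pi)$.

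By \eqref{eq:weak}, every tangent cone of $\Pi$ at a point $y\ne0$ has energy at least $E^*(\Pi)$. Lemma~\ref{lem:ims} with $Z=\{0\}$ therefore gives $\Sigma\ge E^*(\Pi)$. By Section~\ref{sec:persson}, $E(\Pi)$ is a discrete eigenvalue, and its eigenfunctions satisfy \eqref{eq:decay}.
\end{proof}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

We write $Q_\bb$ for the quadratic form of $\mathcal P_\bb$.

\subsection{The set of minimizing points}
Under the hypothesis of (i), Theorem~\ref{thm:main} applies to every edge. Each face has an edge, so $\mathcal E$ is strictly less than the energy of every face. In particular $\mathcal E<1$. Thus $D$ contains no point of $\Omega$ or of an open face.

Under the hypothesis of (ii), every vertex is trihedral. Indeed, the angles of a convex spherical $m$-gon have sum greater than $(m-2)\pi$, and $m\pi/2>(m-2)\pi$ forces $m=3$. Theorem~\ref{thm:vertex} then applies at every vertex. So $\mathcal E$ is strictly less than the energy of every edge, and hence of every face and of the interior. Thus $D$ consists of vertices.

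In both cases $\delta=\frac14\big(\min_{y\in\overline\Omega\setminus D}E(\Pi_y)-\mathcal E\big)$ is positive.

\subsection{Lower bound}
Apply Lemma~\ref{lem:ims} with $Z=D$, $\Lambda_0=\mathcal E$, $\Lambda_1=\mathcal E+4\delta$ and $r=R\bb^{-1/2}$, where $R$ is chosen so that $CR^{-2}\le\delta$. For large $\bb$ and all $u\in H^1(\Omega)$ we obtain
\begin{equation}\label{eq:low}
Q_\bb(u)\ge\bb(\mathcal E+3\delta)\|u\|^2-4\delta\bb\int_{\{\dist(x,D)\le CR\bb^{-1/2}\}}|u|^2 .
\end{equation}

\subsection{Upper bound}
Let $y\in D$, and let $v\in C_0^\infty(\overline{\Pi_y})$ have quotient at most $\mathcal E+\delta$ in \eqref{eq:E}. For large $\bb$, the function
\begin{equation}\label{eq:scaled}
v_\bb(x)=\bb^{3/4}e^{i\bb\Ab(y)\cdot x}\,v\big(\sqrt\bb\,(x-y)\big)
\end{equation}
is supported in a ball where $\Omega$ coincides with $y+\Pi_y$. Hence
\begin{equation}\label{eq:up}
\lambda(\bb)\le\bb(\mathcal E+\delta).
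\end{equation}

\subsection{Localization and the exponential remainder}
We conclude by the usual Agmon argument, as in \cite{FH,AG}. For a ground state $\psi$ and a real Lipschitz function $\chi$,
\begin{equation}\label{eq:locformula}
Q_\bb(\chi\psi)=\lambda(\bb)\|\chi\psi\|^2+\big\||\nabla\chi|\psi\big\|^2 .
\end{equation}
Take $\chi=\exp\big(\eta\sqrt\bb\,\dist(x,D)\big)$ with $\eta=\sqrt\delta$. By \eqref{eq:up}, $Q_\bb(\chi\psi)\le\bb(\mathcal E+2\delta)\|\chi\psi\|^2$. Comparison with \eqref{eq:low} gives $\|\chi\psi\|^2\le4e^{2\eta CR}\|\psi\|^2$. Since
\[\|\chi(\nabla-i\bb\Ab)\psi\|\le Q_\bb(\chi\psi)^{1/2}+\eta\sqrt\bb\,\|\chi\psi\|,\]
estimate \eqref{eq:agmon} follows.

It remains to prove the asymptotics in (ii). For $y\in D$, choose a smooth real cut-off $\chi_y$ that equals $1$ near $y$ and is supported in a ball where $\Omega$ coincides with $y+\Pi_y$. We take these balls disjoint and independent of $\bb$. With $\chi=\sum_y\chi_y$ we have $Q_\bb(\chi\psi)\ge\bb\mathcal E\|\chi\psi\|^2$. Then \eqref{eq:locformula} and \eqref{eq:agmon} give $\lambda(\bb)\ge\bb\mathcal E-Ce^{-c\sqrt\bb}$.

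Conversely, let $y\in D$, and let $v$ in \eqref{eq:scaled} be a normalized ground state of $\mathcal L_{\Pi_y}$, given by Theorem~\ref{thm:vertex}. The analogue of \eqref{eq:locformula} on $y+\Pi_y$ and the decay \eqref{eq:decay} give
\[
Q_\bb(\chi_yv_\bb)=\bb\mathcal E\|\chi_yv_\bb\|^2+\mathcal O(e^{-c\sqrt\bb}),\qquad\|\chi_yv_\bb\|\to1 .
\]
Hence $\lambda(\bb)\le\bb\mathcal E+Ce^{-c\sqrt\bb}$. \qed

\end{document}
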